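\documentclass[letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pat}{P\u{a}tra\c{s}cu}

\begin{document}

\title{A Short Proof of the Cell Probe Lower Bound\\ for Dynamic Range Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Larsen's lower bound $t_q=\Omega((\lg n/\lg(wt_u))^2)$ for dynamic weighted orthogonal range counting in the plane. The proof covers the whole of the original statement: it allows every cell size $w=\Omega(\lg n)$, every worst case update time $t_u$ and weights of only $\eps\lg n$ bits, and it bounds the expected time $t_q$ of a uniformly random query.

The hard input assigns a random weight to every $B$-adic rectangle, smallest rectangles first. Its analysis consists of two union bounds and the inequality of arithmetic and geometric means. It needs no low-discrepancy point set, linear algebra, entropy or communication game.
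\end{abstract}

\section{Introduction}
The cell probe model of Yao~\cite{yao} charges a data structure for its memory accesses and for nothing else. Lower bounds in this model therefore hold very widely, and they are correspondingly hard to prove. With cells of $\Theta(\lg n)$ bits, no explicit dynamic problem was known to need more than logarithmic time per operation until Larsen~\cite{larsen} proved a bound of $\Omega((\lg n/\lg\lg n)^2)$. The purpose of this paper is to give a simple and self-contained proof of his theorem.

The theorem concerns \emph{dynamic weighted orthogonal range counting}. Write $[n]=\{0,\dots,n-1\}$. An update inserts a point of $[n]^2$ with a weight from $[2^b]$. A query $(x,y)\in[n]^2$ asks for the total weight of the inserted points that it \emph{dominates}, meaning the points $(x',y')$ with $x'\le x$ and $y'\le y$. As in~\cite{larsen}, several points may be inserted at one location.

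\subsection{The Cell Probe Model}
The memory consists of $w$-bit cells with addresses in $[2^w]$, where $w=\Omega(\lg n)$. An operation adaptively reads and writes cells, and each access is called a \emph{probe}. Only the memory is retained between operations. A data structure may be randomized, but its answers must be correct. It has \emph{worst case update time} $t_u$ if no update ever makes more than $t_u$ probes. It has \emph{expected average query time} $t_q$ if, after any sequence of at most $n$ updates, a uniformly random query from $[n]^2$ makes at most $t_q$ probes in expectation.

\paragraph{Previous Results.}
Fredman and Saks~\cite{fs} proved $t_q=\Omega(\lg n/\lg(wt_u))$ for partial sums, and \Pat{} and Demaine~\cite{pd} proved $\max\{t_u,t_q\}=\Omega(\lg n)$. For weighted range counting, \Pat~\cite{pat07} obtained $\max\{t_u,t_q\}=\Omega((\lg n/\lg\lg n)^2)$ with weights of $\lg^{2+\eps}n$ bits. Larsen~\cite{larsen} then proved $t_q=\Omega((\lg n/\lg(wt_u))^2)$ with weights of $\Theta(\lg n)$ bits.

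Later work has strengthened the conclusion, using heavier tools. For $w=\Theta(\lg n)$, Weinstein and Yu~\cite{wy} allowed amortization and very small success probability, by way of a four-party communication model. Larsen, Weinstein and Yu~\cite{lwy} used Chebyshev polynomials to prove $\tilde\Omega(\lg^{3/2}n)$ when only the parity of the count is required. Very recently, Ko~\cite{ko} raised the bound for parity to $\Omega((\lg n/\lg\lg n)^2)$, for $w=\Theta(\lg n)$ and polylogarithmic amortized update time. His proof simulates the queries by a signed estimator, which is controlled by covering and truncation arguments.

\paragraph{Our Results.}
We prove $t_q=\Omega((\min\{b,\lg n\}/\lg(wt_u))^2)$. For $b=\Theta(\lg n)$ this is Larsen's theorem, so the contribution is the proof and not the bound. The only outside facts we use are the AM--GM inequality and the standard estimate for a sum of binomial coefficients.

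\paragraph{Overview.}
Section~\ref{sec:tech} describes the earlier ideas that we use and the steps that we remove. Sections~\ref{sec:main} and~\ref{sec:static} contain the complete proof, and Section~\ref{sec:end} has some closing remarks.

\section{Techniques}
\label{sec:tech}

\paragraph{Fredman and Saks~\cite{fs}.}
The chronogram method groups the updates into epochs of geometrically decreasing size and assigns each cell to the last epoch that wrote it. Cells of earlier epochs know nothing about a given epoch, and cells of later epochs are few. One bounds the number of probes to each epoch separately and adds up the results.

\paragraph{Larsen~\cite{larsen}.}
Larsen combines the chronogram with the cell sampling of Panigrahy, Talwar and Wieder~\cite{ptw}. If queries probe few cells of an epoch, then a small subset of these cells, together with the cells of later epochs, suffices to answer many queries. He uses this to compress the weights of the epoch. The compressed form has to name the queries, which is affordable because a weight is longer than a query. We keep this plan.

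The difficulty is to show that the answers carry enough information. Larsen inserts Fibonacci lattices and looks for queries whose incidence vectors are linearly independent over a prime field. He obtains independence from the uniformity of the lattice, by deleting rows and columns of a grid. To find queries in enough cells of some grid, he runs a second encoding argument on a random batch of mostly well-separated queries.

\paragraph{\Pat~\cite{pat11} and Larsen, Weinstein and Yu~\cite{lwy}.}
\Pat{} observed that the edges of a butterfly graph can be drawn as rectangles, and its source--sink paths as points, and he studied batches of vertex-disjoint paths. Larsen, Weinstein and Yu use one butterfly per epoch and represent each rectangle by its four corners. Our hard input is a weighted version of theirs, described without graphs. Ko~\cite{ko} works with the same graphs and with batches of independent queries. Our lower bound on the probability that a batch is separated is essentially his inequality~(1), and his Lemma~2.1 also reveals queries digit by digit, as part of a moment computation.

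\paragraph{Our Technique.}
We replace the rank of a set of queries by the number of rectangles of a single shape that it meets. Such rectangles are disjoint, so queries in different ones have independent answers. One union bound then shows that a memory state close to the one preceding an epoch can answer correctly in only a few rectangles of each shape (Lemma~\ref{lem:patch}). This takes the place of the lattice, the independence lemma and the first encoding argument.

The second encoding argument is replaced by Lemma~\ref{lem:batch}. We reveal a batch of queries one digit at a time. By AM--GM, its chance of staying within those few rectangles drops at every digit. A union bound over the sets of cells that the batch might probe finishes the proof. These last two steps are in the spirit of the richness bounds for lopsided set disjointness~\cite{mnsw,pat11} and of their version for sets of cells~\cite{wangyin}.

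\section{Weighted Orthogonal Range Counting}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Suppose that a data structure with cell size $w=\Omega(\lg n)$ solves dynamic weighted orthogonal range counting for $b$-bit weights, with worst case update time $t_u$ and expected average query time $t_q$. Then
\[
t_q=\Omega\left(\left(\frac{\min\{b,\lg n\}}{\lg(wt_u)}\right)^2\right).
\]
In particular, $t_q=\Omega((\lg n/\lg(wt_u))^2)$ when $b=\Theta(\lg n)$.
\end{theorem}

Set
\[
\beta=100\,wt_u\lceil\lg n\rceil,\qquad B=\beta^4,\qquad
L=\left\lfloor\frac{\min\{b,\lg n\}}{3\lg B}\right\rfloor,\qquad N=B^L,\qquad \Delta=N^3 .
\]
Then $\Delta\le\min\{2^b,n\}$, $L\le\lg n$ and $\lg B=O(\lg(wt_u))$. Every query depends on the weight at the origin, so $t_q\ge1$, which proves the theorem if $L\le1$. We assume $L\ge2$ and show that $t_q=\Omega(L^2)$.

We may work on the grid $[N]^2$. Let $\sigma=\lfloor n/N\rfloor$. Insert a point $(x,y)\in[N]^2$ as $(\sigma x,\sigma y)$, and ask a query $(x,y)$ as $(\sigma x+i,\sigma y+j)$ for random $i,j\in[\sigma]$. This preserves dominance. A uniform query from $[N]^2$ becomes uniform on $[\sigma N]^2$, which is at least a quarter of $[n]^2$, so its expected cost is at most $4t_q$. From now on, points and queries lie in $[N]^2$.

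\paragraph{Hard Distribution.}
Write each coordinate with $L$ digits in base $B$, most significant first. A \emph{box} of \emph{shape} $(i,j)$ is the set of points $(x,y)$ obtained by prescribing the first $i$ digits of $x$ and the first $j$ digits of $y$. Its \emph{depth} is $i+j$. The boxes of shape $(i,j)$ partition the grid into $B^{i+j}$ congruent rectangles, and there are $d+1$ shapes of each depth $d\le L$.

The updates come in \emph{epochs} $d=L,L-1,\dots,2$, in this order. Epoch $d$ goes through all boxes of depth $d$ in a fixed order, and gives each box $R=[x_1,x_2)\times[y_1,y_2)$ an independent uniform weight $u_R\in[\Delta]$. It does so by inserting $(x_1,y_1)$ and $(x_2,y_2)$ with weight $u_R$, and $(x_1,y_2)$ and $(x_2,y_1)$ with weight $(-u_R)\bmod\Delta$. Corners outside the grid are omitted, as no query dominates them. Modulo $\Delta$, these points contribute $u_R$ to the queries in $R$ and $0$ to all others. Hence, after the last epoch,
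\begin{equation}
\label{eq:answer}
\text{the answer to $q$}\ \equiv\ \sum_{R\ni q}u_R \pmod\Delta .
\end{equation}
Epoch $d$ makes at most $4(d+1)B^d\le8dB^d$ insertions, and the epochs after it make at most $\sum_{h<d}4(h+1)B^h\le8dB^{d-1}$ in total. The whole sequence thus has at most $16LN\le N^2\le n$ updates.

\paragraph{A Chronogram.}
Fix all coin tosses, including the offsets of the query, so that the expected cost of a uniform query under random weights is at most $4t_q$. The data structure is now deterministic. Let $M_d$ be the memory just before epoch $d$, and let $S_d$ be the set of cells whose last write occurs in epoch $d$. Unless we say otherwise, a query is run on the final memory.

\begin{lemma}
\label{lem:probes}
With probability at least $9/10$ over the weights, the following holds for every epoch $d$: more than half of the queries probe more than $d/4$ cells of $S_d$.
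\end{lemma}

The sets $S_d$ are disjoint, so Lemma~\ref{lem:probes} gives
\[
4t_q\ \ge\ \frac9{10}\sum_{d=2}^L\frac d8\ =\ \Omega(L^2),
\]
and Theorem~\ref{thm:main} follows.

\subsection{Bounding the Probes to Epoch $d$}
With epoch $d$ we associate the integers
\[
k=B^{d-1}/\beta,\qquad m=9dt_uB^{d-1},\qquad r=\beta B^{d-1}.
\]
A \emph{patch} of $M_d$ is any memory state that differs from $M_d$ in at most $m$ cells. For a memory state $M$, let $G(M)$ be the set of queries for which the query algorithm, run on $M$, halts with the answer that is correct after the last epoch. Call a set of queries \emph{$d$-sparse} if it meets at most $r$ boxes of each shape of depth $d$. Our first lemma says that patches are of little use.

\begin{lemma}
\label{lem:patch}
With probability at least $9/10$ over the weights, the set $G(M)$ is $d$-sparse for every epoch $d$ and every patch $M$ of $M_d$.
\end{lemma}

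A \emph{batch} is a sequence $q_1,\dots,q_k$ of independent uniform queries. It is \emph{separated} if no box of depth $d-1$ contains two of its terms. Our second lemma is purely geometric.

\begin{lemma}
\label{lem:batch}
Let $G$ be a fixed $d$-sparse set. The probability that a batch is separated and contained in $G$ is at most $(r/(kB))^{kd}=\beta^{-2kd}$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:static}. We first deduce Lemma~\ref{lem:probes} from them.

\begin{proof}[Proof of Lemma~\ref{lem:probes}]
Fix weights for which the conclusion of Lemma~\ref{lem:patch} holds, and fix an epoch $d$. Call a query \emph{cheap} if it probes at most $d/4$ cells of $S_d$, and suppose that at least half of the queries are cheap. Let $E$ be the event that a batch is separated and consists of cheap queries. We bound $\Pr[E]$ from both sides.

Draw the queries one at a time. Each lies in $d$ boxes of depth $d-1$, and each such box is a $B^{1-d}$ fraction of the grid. The boxes of the earlier queries therefore cover at most a $kdB^{1-d}=d/\beta\le1/4$ fraction. So the next query is cheap and avoids them with probability at least $1/4$, and $\Pr[E]\ge4^{-k}$.

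For $T\subseteq S_d$ with $|T|\le kd/4$, form $M_T$ from $M_d$ by giving their final contents to the cells of $T$ and to all cells written after epoch $d$. This changes at most $kd/4+8dt_uB^{d-1}\le m$ cells, so $M_T$ is a patch and $G(M_T)$ is $d$-sparse. Moreover, $M_T$ agrees with the final memory outside $S_d\setminus T$. A query that probes no cell of $S_d\setminus T$ thus runs identically on the two, and belongs to $G(M_T)$. If $E$ occurs, then the batch probes at most $kd/4$ cells of $S_d$, so it is contained in one of the sets $G(M_T)$.

A set of size at most $s$ has at most $(es/z)^z$ subsets of size at most $z$, for $0<z\le s$. Taking $s=8dt_uB^d\ge|S_d|$ and $z=kd/4$, the number of choices for $T$ is at most
\[
(32e\,t_u\beta B)^{kd/4}\le(\beta^6)^{kd/4}=\beta^{3kd/2}.
\]
Lemma~\ref{lem:batch} and a union bound over $T$ now give
\[
4^{-k}\le\Pr[E]\le\beta^{3kd/2}\cdot\beta^{-2kd}=\beta^{-kd/2}\le\beta^{-k},
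\]
which contradicts $\beta\ge100$.
\end{proof}

\section{The Static Setup}
\label{sec:static}

\subsection{Proof of Lemma~\ref{lem:patch}}
Fix an epoch $d$ and a shape of depth $d$, and condition on the weights of the boxes of all other shapes. This determines $M_d$. Every patch arises from $M_d$ by $m$ writes, some of which may change nothing, and a write is described by $2w$ bits. So there are at most $2^{2wm}\le2^r$ patches.

Fix a patch $M$ and $r$ queries that lie in distinct boxes of the chosen shape. The behavior of the query algorithm on $M$ is now determined. On the other hand, by~\eqref{eq:answer}, the correct answer to each of the $r$ queries is congruent to a fixed number plus the weight of its own box. These answers are therefore independent and uniform modulo $\Delta$, and all $r$ queries belong to $G(M)$ with probability at most $\Delta^{-r}$.

There are at most $N^{2r}$ choices for the queries. Hence the probability that some $G(M)$ meets $r$ or more boxes of the chosen shape is at most
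\[
2^r\,N^{2r}\,\Delta^{-r}=(2/N)^r\le2/N .
\]
All epochs together have at most $(L+1)^2\le N/20$ shapes, and the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:batch}}
Reveal the $y$-coordinates of $q_1,\dots,q_k$. Then, in rounds $i=1,\dots,d$, reveal the $i$th digit of every $x$-coordinate. Before round $i$ we know, for each $j$, the box $R_j$ of shape $(i-1,d-i)$ that contains $q_j$. This box splits into $B$ vertical \emph{strips}, which are boxes of shape $(i,d-i)$. The new digit places $q_j$ in a uniformly random strip of $R_j$, independently for different $j$.

Say that round $i$ \emph{succeeds} if $R_1,\dots,R_k$ are distinct and every $q_j$ lands in a strip that meets $G$. If the batch is separated and contained in $G$, then all $d$ rounds succeed.

Condition on everything revealed before round $i$. If the $R_j$ are not distinct, the round fails. Otherwise, let $g_j$ be the number of strips of $R_j$ that meet $G$. All these strips are distinct boxes of one shape of depth $d$, so $g_1+\dots+g_k\le r$. By AM--GM, the round succeeds with probability
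\[
\prod_{j=1}^k\frac{g_j}{B}\le\left(\frac{r}{kB}\right)^k .
\]
Multiplying over the $d$ rounds proves the lemma. \qed

\section{Concluding Remarks}
\label{sec:end}
The proof also tolerates errors. Suppose that $L\ge2$ and that each answer may be wrong with probability $1/3$. Correctness was used only for cheap queries, so we may make it part of the definition of cheap. For every fixing of the coins and every epoch $d$, a random query under random weights is then cheap with probability at most $1/2+1/10$. Averaging over the coins, it probes more than $d/4$ cells of $S_d$ with probability at least $1-1/2-1/10-1/3=1/15$. Thus $t_q=\Omega(L^2)$ still holds.

The argument does not give the amortized bound of~\cite{wy} or the bound for parity of~\cite{ko}. Large weights are needed in just one place, the union bound of Lemma~\ref{lem:patch}, where $\Delta$ has to exceed the number of queries. It would be interesting to have a comparably short proof for unweighted counting.

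\end{document}
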